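\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\id}{{\sf id}}
\newcommand{\Aut}{{\rm Aut}}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Neutral fixed points attracting arbitrary Runge domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for $n\geq2$ every Runge domain in $\C^n$ is biholomorphic to a Fatou component of an automorphism of $\C^n$ on which the iterates converge to a neutral fixed point. No other domains occur, even if one only asks for bounded orbits. For $n\geq3$ we also realize translation invariant Runge domains as invariant components. In particular the basin of a neutral fixed point can be a ball, and it can be a Short $\C^n$.
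\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Short $\C^n$ is an increasing union of balls which has vanishing Kobayashi metric and carries a non-constant bounded plurisubharmonic function. Forn{\ae}ss \cite{F} obtained such domains as basins of sequences of automorphisms; see \cite{B2} for recent work on these basins. Arosio, Boc Thaler and Peters \cite{ABP} found a Short $\C^2$ among the Fatou components of a single automorphism. Building on \cite{ABFP}, their construction uses orbits that oscillate between a saddle point and infinity.

Components whose orbits converge to a fixed point have appeared to be far more rigid. If the point is attracting, the basin is biholomorphic to $\C^n$ \cite{RR}. The same holds for the semi-parabolic and parabolic basins of \cite{U,W}. Bracci, Raissy and Stens{\o}nes \cite{BRS} found basins of type $\C\times(\C^*)^{n-1}$ at \emph{neutral} fixed points, where all eigenvalues have modulus one; see \cite{R} for a survey. In \cite{ABP} the question is raised whether the basin of a neutral fixed point can be a Short $\C^n$, and a negative answer is expected.

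We show that neutral fixed points impose no restriction on the complex structure beyond the obvious one. Call a domain in a Stein manifold \emph{Runge} if it contains the holomorphically convex hull of each of its compact subsets. Such domains are in particular pseudoconvex.

\begin{theorem}\label{thm:one}
Let $n\geq2$ and let $D\subset\C^n$ be a Runge domain. There exists $F\in\Aut(\C^n)$ with a neutral fixed point at the origin and a wandering Fatou component $\Omega$, biholomorphic to $D$, on which $F^j\to0$ locally uniformly.
\end{theorem}

Conversely, a Fatou component on which the iterates are locally bounded is Runge; see the appendix. Theorem \ref{thm:one} therefore classifies these components up to biholomorphism, in every dimension $n\geq 2$.

An invariant component attracted to a neutral fixed point carries an automorphism without fixed points, so not every $D$ can occur as such. From dimension three on, a translation symmetry suffices. Let $\sigma(u)=u+(1,0,\dots,0)$, so that $\C^n/\sigma\simeq\C^*\times\C^{n-1}$.

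\begin{theorem}\label{thm:two}
Let $n\geq3$ and let $D\subset\C^n$ be a domain such that $\sigma(D)=D$ and $D/\sigma$ is Runge in $\C^n/\sigma$. There exists $F\in\Aut(\C^n)$ with a neutral fixed point at the origin and an invariant Fatou component $\Omega$ on which $F^j\to0$ locally uniformly, such that $F|_\Omega$ is holomorphically conjugate to $\sigma|_D$.
\end{theorem}

\begin{corollary}\label{cor}
For every $n\geq3$, the ball, the polydisk and a Short $\C^n$ occur, up to biholomorphism, as invariant Fatou components attracted to a neutral fixed point of an automorphism of $\C^n$.
\end{corollary}

\begin{remark}
Corollary \ref{cor} answers the question of \cite{ABP} for all $n\geq3$. To our knowledge it also gives the first Kobayashi hyperbolic attracting components of automorphisms of $\C^n$. For $n=2$, Theorem \ref{thm:one} gives a Short $\C^2$ attracted to a neutral fixed point, but this component wanders. We do not decide whether it can be invariant.
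\end{remark}

Boc Thaler \cite{B1} realized many bounded domains, including the ball, as escaping or oscillating wandering components. The constructions in \cite{ABP,B1} modify the map far from the origin, where it is still unconstrained. This is of no use for orbits that converge. Wandering components with bounded orbits were found by Hahn--Peters \cite{HP} and Berger--Biebler \cite{BB}, by methods which do not prescribe their complex structure.

We use a scheme of successive perturbations in the spirit of Anosov and Katok \cite{AK}. Each approximating map restricts to a rational rotation on a hyperplane, and has a parabolic basin biholomorphic to $\C^n$ whose orbits approach that hyperplane. Basins of this kind, with an irrational rotation, were studied in \cite{BBP}. We add a small resonant term and change the rotation by a much smaller amount. For a long time the resonant term carries a given compact set towards the origin. Afterwards the new rotation averages it out, and the process can start again.

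In suitable charts, one such step acts on the compact set as a H\'enon map of our choice. Composing H\'enon maps to produce arbitrary dynamics is an idea from Turaev's work on universal maps \cite{T}. Here, combined with Anders\'en--Lempert theory \cite{AL}, it lets us keep a compact part of $D$ in place while finitely many points near its boundary are driven away. As in \cite{B1}, such points prevent the Fatou component from being too large.

\section{Preparatory results}

Write $\C^n=\C^{n-1}\times\C$ with coordinates $(z,w)$, and let $H=\{w=0\}$. Distances are measured in the maximum norm. We fix an absolute constant $N\geq12$, whose value is given in Section \ref{sec:prop}. For maps holomorphic near $H$ of the form $(\lambda z+O(w),\,w+O(w^2))$ we write
$$F\equiv G\quad\text{if}\quad F-G=(O(w^N),O(w^{N+1})).$$
The classes with $\lambda=1$ form a group $\mathcal J$. Taylor coefficients in $w$ identify it with a finite product of copies of $\mathcal O(\C^{n-1})$, so it is a connected Polish group. Let $\mathcal G$ be the Polish group of automorphisms of $\C^n$ of the form $(z+O(w),w+O(w^2))$.

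\begin{lemma}\label{lem:jets}
The natural homomorphism $\pi\colon\mathcal G\to\mathcal J$ is open and surjective.
\end{lemma}

\begin{proof}
Let $\mathfrak g$ be the closed linear span of the complete vector fields whose flows lie in $\mathcal G$. It contains $w^j\partial_{z_k}$ and $w^jz_k\partial_{z_k}$ for $j\geq1$. It is invariant under the automorphisms $(z,we^{f(z)})$, and hence under brackets with $f(z)w\partial_w$. Now
\begin{align*}
[fw\partial_w,w^j\partial_{z_k}]&=jfw^j\partial_{z_k}-(\partial_{z_k}f)w^{j+1}\partial_w,\\
[fw\partial_w,w^jz_k\partial_{z_k}]-[z_kfw\partial_w,w^j\partial_{z_k}]&=fw^{j+1}\partial_w.
\end{align*}
Thus $\mathfrak g$ contains every entire field of the form $(O(w),O(w^2))$. By the Lie--Trotter formula \cite[Section 4.8]{Fo}, the time-one map of such a field is a locally uniform limit of elements of $\mathcal G$ on its domain of definition. This domain contains $H$.

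The group $\mathcal J$ is nilpotent. Each of its elements is the class of the time-one map of such a field, polynomial in $w$, and the field tends to zero when the element tends to the identity. It follows that $\overline{\pi(U)}$ is a neighborhood of the identity for every neighborhood $U$ of the identity in $\mathcal G$.

If $\pi(U)$ were covered by countably many closed nowhere dense sets, then by Baire's theorem the preimage of one of them would have interior, contradicting what we just proved. So the analytic set $\pi(U)$ is not meager. By Pettis' theorem \cite[Theorems 9.9 and 21.6]{K}, $\pi(U)^{-1}\pi(U)$ is a neighborhood of the identity. Hence $\pi$ is open, and it is onto because $\mathcal J$ is connected.
\end{proof}

Let $M_\lambda(z,w)=(\lambda z,w(1+w^4)^{-1/4})$. In the coordinate $T=w^{-4}$ this is the map $(\lambda z,T+1)$. A pair $(F,h)$ is \emph{admissible} if $F\in\Aut(\C^n)$, the map $h=(z+O(w),w+O(w^5))$ is holomorphic near $H$, and
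$$F\equiv h\circ M_\lambda\circ h^{-1},\qquad\lambda=e^{2\pi ip/q},$$
with coprime integers $0<p<q$ and $q\geq7$. Admissible pairs exist by Lemma \ref{lem:jets}. For such a pair $F(z,0)=(\lambda z,0)$, and the last component of $F$ has the form
\begin{equation}\label{eq:last}
w-\tfrac14(1+O(z))w^5+O(w^6).
\end{equation}

\begin{lemma}\label{lem:fatou}
For every admissible pair there is an injective holomorphic map $\phi\colon\C^n\to\C^n$ with $F(\phi(Z,T))=\phi(\lambda Z,T+1)$ such that, locally uniformly in $(Z,T)$, for large $j$
$$F^j(\phi(Z,T))=h(z_j,T_j^{-1/4}),\qquad\lambda^{-j}z_j\to Z,\qquad T_j-j\to T.$$
Every orbit that is eventually of the form $h(z_j,T_j^{-1/4})$, with $z_j$ bounded and $\Re T_j\to+\infty$, arises in this way. If $f$ is a polynomial with $f(\lambda z)=f(z)$, one can change $h$ so that the coordinates $(Z,T)$ are replaced by $(Z,T+f(Z))$.
\end{lemma}

\begin{proof}
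Fix $R$. On $\{\|z\|<R,\ \Re T>C_R\}$, with $C_R$ large, the map $\tilde F=h^{-1}\circ F\circ h$ equals $(\lambda z,T+1)+O(|T|^{-2})$. Hence $M_\lambda^{-j}\circ\tilde F^j$ converges to a map $\psi=\id+O(1/\Re T)$ which conjugates $\tilde F$ to $M_\lambda$. It is injective on a slightly smaller region, whose image contains a region of the same type. Put $\phi=F^{-j}\circ h\circ\psi^{-1}\circ M_\lambda^j$ for large $j$. For the last statement, note that $(z,T)\mapsto(z,T+f(z))$ commutes with $M_\lambda$ and has the form $(z,w+O(w^5))$.
\end{proof}

We prove both theorems at once. Points of the space containing $D$ are written $u=(\xi,t,x)\in\C^{n-2}\times\C\times\C$.
\begin{itemize}
\item In \emph{Case I} (Theorem \ref{thm:one}) we put $X=\C^n$ and $s=0$.
\item In \emph{Case II} (Theorem \ref{thm:two}) we put $X=\C^n/\sigma$ and $s=\xi_1$.
\end{itemize}
In Case II, polynomials on $X$ are understood to be polynomials in $e^{\pm2\pi is}$ and the other coordinates. For a polynomial $P(\xi,x)$ on $X$ let
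$$E_P(\xi,t,x)=(\xi,\,x,\,t+P(\xi,x)).$$
Since $E_0^2=\id$ and $E_0\circ E_P=(\xi,t+P,x)$, the finite compositions of these maps form a group $\Gamma$, which contains all polynomial shears in $t$ and in $x$.

\begin{lemma}\label{lem:sep}
Let $K\subset X$ be compact and holomorphically convex, and let $Y\subset X\setminus K$ be finite. There exist $G\in\Gamma$ and $M>0$ such that $|x|<M$ on $G(K)$, while on $G(Y)$ the function $x$ takes distinct values of modulus greater than $M$.
\end{lemma}

\begin{proof}
Every polynomial on $X$ is a sum of terms $f(\xi)(t+cx)^j$. The Hamiltonian flow of such a term in the variables $(t,x)$ lies in $\Gamma$. So the Hamiltonian flow of any polynomial is a limit of elements of $\Gamma$, wherever it is defined.

Let $v\in Y$, and choose a holomorphically convex compact neighborhood $K'$ of $K\cup Y\setminus\{v\}$ that misses $v$. In the plane $\{\xi=\xi(v)\}$ the complement of $K'$ is connected. We can therefore join $v$ to any distant point of that plane by a path avoiding $K'$. Each point of the path has a neighborhood $B$ for which there are polynomials $f$ arbitrarily close to $0$ on $K'$ and to $1$ on $B$. If $\ell(t,x)$ is linear, the Hamiltonian flow of $f\ell$ nearly fixes a neighborhood of $K\cup Y\setminus\{v\}$, and is nearly a translation on $B$. Finitely many such maps carry $v$ close to the end of the path. Now treat the points of $Y$ in turn.
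\end{proof}

\section{Proof of Theorems \ref{thm:one} and \ref{thm:two}}

Both theorems rest on the following perturbation result, which we prove in Section \ref{sec:prop}. We write $[Z]$ for the line through $Z\neq0$.

\begin{proposition}\label{prop}
There are absolute constants $C>0$ and $y_*\in\C^*$ with the following property. Let $(F,h)$ be admissible with $\lambda=e^{2\pi ip/q}$, let $y$ be a homogeneous polynomial of degree $q$ on $\C^{n-1}$, and let $Q\subset\{(Z,T):|y(Z)-1|\leq1/50\}$ be compact. Then there are an integer $j_0$, non-zero numbers $\beta_\nu\to0$ and $\mu_\nu\to0$, and admissible pairs $(F_\nu,h_\nu)$ with
$$F_\nu\to F,\qquad\lambda_\nu=e^{2\pi ip_\nu/q_\nu},\qquad p_\nu q-pq_\nu=1,\qquad q_\nu\to\infty,$$
such that:
\begin{enumerate}
\item[(a)] $\|F_\nu^j(\phi(Z,T))\|\leq3\|Z\|$ for all $(Z,T)\in Q$ and $j\geq j_0$.
\item[(b)] On $Q$ we have $\phi(Z,T)=\phi_\nu(Z',T')$, where $T'\to T$ and $[Z']\to[Z]$ uniformly, and
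$$y(Z')=\mu_\nu\exp\Big(\frac{2\pi i}{q_\nu}(T'-\beta_\nu U_\nu)\Big)$$
for a continuous function $U_\nu$ with $|U_\nu-\log y(Z)|\leq C|y(Z)-1|^2+o(1)$.
\item[(c)] If $y(Z)=y_*$ and $\nu$ is large, then $\|F_\nu^{j}(\phi(Z,T))\|>1$ at some time $j=j(\nu)$, and $j(\nu)\to\infty$.
\end{enumerate}
\end{proposition}

A \emph{frame} consists of an admissible pair and three non-zero numbers $a,b,c$. Its \emph{size} is $\max\{|a|,|b|\}$. In Cases I and II respectively, define
\begin{align*}
e(\xi)&=(1,\xi_1,\dots,\xi_{n-2}),&y(z)&=c^{-q}z_1^q,\\
e(\xi)&=(1,e^{-2\pi is},\xi_2,\dots,\xi_{n-2}),&y(z)&=c^{-q}z_1^{q-p}z_2^p.
\end{align*}
The \emph{chart} of the frame is the map $\chi\colon\C^n\to\C^n$ given by
\begin{equation}\label{eq:chart}
\chi(\xi,t,x)=\phi(Z,T),\qquad Z=c\,e^{(ax+2\pi ips)/q}\,e(\xi),\qquad T=s+bt.
\end{equation}
In both cases $y(Z)=e^{ax}$, and $\chi$ is injective on $\{|ax|<1/2,\ |bt|<1/2\}$. In Case II we have $F\circ\chi=\chi\circ\sigma$. Let $B(R)$ be the set where all coordinates of $u$ have modulus at most $R$, except that in Case II we only require $|\Im s|\leq R$ of the first one.

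\begin{lemma}\label{lem:step}
Consider a frame of size $\alpha$, a polynomial $P(\xi,x)$, a number $0<\e<1$, and a compact convex set $Q\subset B(R)$, where $R\geq1$ and $\alpha R\leq1/100$. There is an integer $j_0$ for which one can find new frames with $F'$ arbitrarily close to $F$, with $|a'|\leq|b|$, and with $b',c'$ arbitrarily small, such that:
\begin{enumerate}
\item[(i)] $\chi=\chi'\circ(\xi',t',x')$ near $Q$, where $\xi',t',x'$ are holomorphic and satisfy $\|\xi'-\xi\|<\e$ and $|x'-t-P|<\e$ on $Q$;
\item[(ii)] $|t'-x|\leq C'\alpha R^2+\e$ at the points of $Q$ where $\alpha|t+P|\leq1/8$, with $C'$ absolute;
\item[(iii)] $\|(F')^j(\chi(u))\|\leq3\|Z(u)\|$ for $u\in Q$ and $j\geq j_0$.
\end{enumerate}
Moreover $a'=2\pi ib/q$. Given finitely many points $u$ with $e^{ax}=y_*$, we can require that the $F'$-orbits of the points $\chi(u)$ leave the unit ball at arbitrarily late times.
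\end{lemma}

\begin{proof}
If $f(\xi)$ is a monomial and $l$ is large, then $y(Z)^lf(\xi)$ is a polynomial in $Z$ which is invariant under multiplication by $\lambda$. Furthermore $y^{-l}$ and $\log y$ are uniform limits of polynomials in $y$ on $\{|y-1|\leq1/2\}$. Hence $bP(\xi,x)$ can be approximated on $Q$ by invariant polynomials in $Z$. By Lemma \ref{lem:fatou} we may change $h$ so that the $T$-coordinate of $\chi(u)$ is as close as we wish to $s+b(t+P)$.

Now apply Proposition \ref{prop}. Define $\xi'$ near $\xi$ by $[Z']=[e(\xi')]$, let $s'$ be the corresponding value of $s$, and put
$$x'=(T'-s'-\beta_\nu U_\nu)/b,\qquad a'=2\pi ib/q,\qquad b'=\beta_\nu a.$$
For large $\nu$ the estimates in (i) hold. We have $(Z_1')^q=c^qy(Z')e^{2\pi ips'}$. Taking $q$-th roots on the connected set $Q$, and using $p_\nu/q_\nu=p/q+1/(qq_\nu)$, we get from (b)
$$Z'=c'\,e^{(a'x'+2\pi ip_\nu s')/q_\nu}\,e(\xi'),\qquad (c')^q=c^q\mu_\nu.$$
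So the new monomial $y'$ takes the value $e^{a'x'}$ at $Z'$.

Where $\alpha|t+P|\leq1/8$ we have $|a'x'|\leq1/4$, and thus $bx'=\frac q{2\pi i}\log y'$. Change $h_\nu$ by adding to $T'$ a polynomial in $y'$ that approximates $-\frac q{2\pi i}\log y'$ within $\e|b'|/2$ on $\{|y'-1|\leq1/2\}$. Write the resulting coordinate as $s'+b't'$. Then $\chi=\chi'\circ(\xi',t',x')$, and at the points in question $|t'-U_\nu/a|\leq\e/2$. Since $\log y(Z)=ax$, this gives (ii). The remaining statements are (a) and (c).
\end{proof}

We call an application of Lemma \ref{lem:step} a \emph{step}. Steps need not increase the size, and two consecutive steps can make it arbitrarily small.

\begin{lemma}\label{lem:steer}
Let $\hat K\subset X$ be compact and holomorphically convex, let $Y\subset\C^n$ be a finite set that projects injectively into $X\setminus\hat K$, and let $\e>0$. There exists $\alpha>0$ such that the following holds for every compact $K\subset\C^n$ lying over $\hat K$. From any frame of size at most $\alpha$, finitely many steps lead to a frame of arbitrarily small size, with chart $\chi'$, such that:
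\begin{enumerate}
\item[(i)] $\chi=\chi'\circ G$ near $K$, where $G$ is holomorphic and $\|G-\id\|_K<\e$;
\item[(ii)] each point of $Y$ is within $\e$ of a point $u$ such that the orbit of $\chi(u)$, under one of the maps produced, leaves the unit ball at an arbitrarily late time;
\item[(iii)] at each step, the set $Q$ contains the coordinates of $\chi(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $G_0\in\Gamma$ and $M$ from Lemma \ref{lem:sep}, and write $G_0$ and $G_0^{-1}$ as compositions of maps $E_P$. We perform the steps corresponding to $G_0$, then two special steps, then the steps corresponding to $G_0^{-1}$, and finally two steps with $P=0$. All sets involved stay in a fixed $B(R)$. By Lemma \ref{lem:step}, each ordinary step changes coordinates by $E_P$, up to an error $O(\alpha R^2)$ and an arbitrarily small error.

After the first group of steps, and for small $\alpha$, the image of $K$ lies in $\{|x|<M\}$, and $x$ takes distinct values of modulus greater than $M$ on the image of $Y$. Choose a polynomial $P(x)$ which is very small on $\{|x|\leq M\}$ and satisfies
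$$\exp\Big(\frac{2\pi ib}q\,(t+P(x))\Big)=y_*$$
on the image of $Y$, where $b$ and $q$ belong to the current frame. The first special step uses this $P$, and a set $Q$ containing neighborhoods of the images of $K$ and $Y$. On the image of $K$ it is close to $E_0$. On $Q$, the function $e^{a'x'}$ is as close as we wish to the non-constant function on the left above. By Hurwitz's theorem it takes the value $y_*$ at points arbitrarily close to the images of the points of $Y$.

The second special step has $P=0$, and uses the last statement of Lemma \ref{lem:step} to obtain (ii). On $K$ the total change of coordinates is close to $E_0^2\circ G_0^{-1}\circ E_0^2\circ G_0=\id$, with an error that tends to zero with $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:one} and \ref{thm:two}]
Exhaust the image of $D$ in $X$ by holomorphically convex compact sets $\hat K_k\subset{\rm int}\,\hat K_{k+1}$. Choose a decreasing sequence $\delta_k>0$ with
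$$2\sum_{l\geq k}\delta_l<\min\{1,{\rm dist}(\hat K_k,X\setminus\hat K_{k+1})\}.$$
Choose $R_k$ so that $B(R_k)$ contains the $4$-neighborhood of the preimage of $\hat K_k$.

\medskip\noindent\emph{The construction.}
Round $k$ starts from a frame with chart $\chi_k^0$. Its size is less than $1/(2R_k)$, and is small enough for Lemma \ref{lem:steer} with the data $(B(R_k),\varnothing,\delta_k/2)$.

In Case I let $K_k=\hat K_k$. In Case II let $K_k$ be the part of the preimage of $\hat K_k$ where $|\Re s|\leq S_k$. Here $S_k>S_{k-1}$ is an integer so large that, for the current map $F$, the last coordinate $w$ of $F^{2S_k}(\chi_k^0(u))$ satisfies
\begin{equation}\label{eq:faces}
\Big|\frac{w^{-4}}{2S_k}-1\Big|>\frac14\qquad\text{if }u\in B(R_k)\text{ and }\big||\Re s|-S_k\big|\leq1.
\end{equation}
This is possible because $w^{-4}=2S_k+\Re s+O(1)$ as $S_k\to\infty$.

Let $K_k^+$ be the closed $4$-neighborhood of $K_k$, and put
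$$C_k=\max_{K_k^+}\|\chi_k^0\|,\qquad\e_k=\min\{\delta_k/2,\,1/(kC_k)\}.$$
Choose a finite set $Y_k$, projecting injectively into $X\setminus\hat K_k$, such that every point of $K_k$ over $\partial\hat K_k$ is within $\e_k$ of $Y_k$.

We apply Lemma \ref{lem:steer} twice. The first time we use $K=K_k^+$ and $Y=\varnothing$, to reach a chart $\chi_k$ whose size is small enough for the data $(\hat K_k,Y_k,\e_k)$. The second time we use these data and $K=K_k$, to reach $\chi^0_{k+1}$. The first change of coordinates is within $\delta_k/2$ of the identity, so $\|\chi_k\|\leq C_k$ on the $3$-neighborhood of $K_k$. By the Cauchy estimates,
\begin{equation}\label{eq:lip}
\|\chi_k(u)-\chi_k(v)\|\leq2/k\qquad\text{if }u\in K_k\text{ and }\|u-v\|\leq2\e_k.
\end{equation}
Moreover $\chi_k=\chi_{k+1}\circ G_k$ near $K_k$, with $\|G_k-\id\|_{K_k}\leq\delta_k$.

Number all the steps consecutively. Step $l$ leads from $F_l$ to $F_{l+1}$, and has a set $Q_l$ and an integer $j_l$ as in Lemma \ref{lem:step}. We may assume that $j_l$ increases, that the numbers $c_l$ tend to zero, and that step $l$ changes $\xi$ by less than $2^{-l}$. Note that $j_{l+1}$ is known before $F_{l+2}$ is chosen. We take the perturbations so small that $F_l$ and $F_l^{-1}$ converge locally uniformly, and that the limit automorphism $F$ has the following properties:
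\begin{enumerate}
\item $\|F^j(\chi(u))\|\leq4\|Z(u)\|$ for $u\in Q_l$ and $j_l\leq j\leq j_{l+1}$, where $\chi$ and $Z$ belong to the $l$-th frame;
\item each point of $Y_k$ is within $\e_k$ of a point $u$ with $\|F^j(\chi_k(u))\|>1$ for some $j\geq k$;
\item in Case II, \eqref{eq:faces} holds for all $k$.
\end{enumerate}
This can be done because each requirement concerns finitely many iterates on a compact set, and holds with room to spare for the map that is current when it is imposed. The limit $F$ is a rotation on $H$, and its last component has the form \eqref{eq:last}. In particular the origin is a neutral fixed point.

\medskip\noindent\emph{The domain.}
The sets $\chi_k({\rm int}\,K_k)$ increase to an open set $\Omega_0$, which contains every $\chi_k(K_k)$. On $K_k$ the maps $G_l\circ\dots\circ G_k$ converge uniformly, as $l\to\infty$, to a map $H_k$ with values in $D$. Also $H_k\to\id$ locally uniformly on $D$. Hence $\Psi=\lim\chi_k^{-1}$ exists on $\Omega_0$ and satisfies $\Psi\circ\chi_k=H_k$. For every small ball $B\subset\subset D$ and large $k$, the map $H_k$ is injective on $B$ and its image contains the center of $B$. So $\Psi\colon\Omega_0\to D$ is biholomorphic, and $\chi_k\to\Phi:=\Psi^{-1}$ locally uniformly on $D$.

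A compact subset of $\Omega_0$ has coordinates in $Q_l$ for all large $l$, and their $\xi$-components stay bounded. By \eqref{eq:chart}, $\|Z\|=O(|c_l|)$ on this set. Thus (1) implies that $F^j\to0$ locally uniformly on $\Omega_0$. Let $\Omega$ be the Fatou component containing $\Omega_0$. By the identity principle, $F^j\to0$ locally uniformly on $\Omega$.

\medskip\noindent\emph{We have $\Omega=\Omega_0$.}
Suppose not, and take a closed ball $B\subset\Omega$ centered at a point of $\partial\Omega_0$. For large $k$, the concentric ball of half the radius meets both $\chi_k(K_k)$ and its complement. It therefore contains a point $\chi_k(u_k)$ with $u_k\in\partial K_k$.

If $u_k$ lies over $\partial\hat K_k$ for infinitely many $k$, then by \eqref{eq:lip} and (2) the ball $B$ contains points whose orbits leave the unit ball at arbitrarily late times. This contradicts $F^j\to0$ on $B$.

Otherwise we are in Case II, and $|\Re s|=S_k$ at $u_k$ for all large $k$. Then $\chi_k(u_k)=\chi_k^0(v_k)$ for a point $v_k$ to which \eqref{eq:faces} applies. But $\Omega$ does not meet $H$, since $F|_H$ is a rotation. By \eqref{eq:last}, the last coordinates of $F^j$ satisfy $w_{j+1}^{-4}=w_j^{-4}+1+o(1)$ uniformly on $B$. So $w_j^{-4}/j\to1$ uniformly on $B$, contradicting (3).

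\medskip\noindent\emph{The dynamics.}
Let $F_{(k)}$ be the map of the frame with chart $\chi_k$. In Case II we have $F_{(k)}\circ\chi_k=\chi_k\circ\sigma$. In the limit $F\circ\Phi=\Phi\circ\sigma$, which proves Theorem \ref{thm:two}.

In Case I, suppose that $F^j(\Phi(u))\in\Omega$ for some $u\in D$ and $j\geq1$. Then $F_{(k)}^j(\chi_k(u))\in\chi_k(K_k)$ for large $k$. This is impossible, since $F_{(k)}^j$ adds $j$ to the coordinate $T$, while $|T|<1/2$ on $\chi_k(K_k)$. So $\Omega$ is wandering.
\end{proof}

\section{Proof of Proposition \ref{prop}}\label{sec:prop}

Let $\rho$ be large, put $A=20\log\rho$ and $\kappa=\rho^{-5}$, and consider the equation
\begin{equation}\label{eq:ode}
\frac{d\eta}{dT}=-i\kappa\eta+\frac A{\rho^2}\,T^{-1/2}+\frac A\rho\,T^{-3/4}\Big(\frac1\eta-1\Big).
\end{equation}
It is regular in the variable $T^{1/4}$. Let $\Theta_T(\zeta)$ be the solution with initial value $\zeta$ at $T=0$, and let $\Delta=\{|\zeta-1|<1/20\}$. Each term of \eqref{eq:ode} has its own period of dominance. The last term first contracts $\Delta$, the middle term then makes $\eta$ large, and finally the rotation averages out both.

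\begin{lemma}\label{lem:ode}
There is an absolute integer $C_0\geq1$ such that for large $\rho$ the maps $\Theta_T$ are defined and univalent on $\Delta$ for all $T\geq0$, and:
\begin{enumerate}
\item[(i)] for $T\geq100$ we have $1/2\leq|\Theta_T|\leq\min\{T^{1/2},\rho\}$ and $|\Theta_T'|\geq T^{-C_0}$;
\item[(ii)] as $T\to\infty$, the maps $e^{i\kappa T}\Theta_T$ converge uniformly to a univalent function $g$ with $|g|\geq\rho^{1/2}$ and $|g'|\leq3\rho^{-8}$.
\end{enumerate}
\end{lemma}

\begin{proof}
All implied constants in this proof are absolute. In the time $\theta=T/\rho^4$ the equation reads
$$\dot\eta=-i\eta/\rho+A\big(\theta^{-1/2}-\theta^{-3/4}+\theta^{-3/4}/\eta\big).$$
Let $\eta_0$ be the real solution of the equation without the first term, with $\eta_0(0)=1$. Its derivative with respect to $\theta^{1/4}$ is $4A(\theta^{1/4}+1/\eta_0-1)$. Therefore
$$\eta_0\geq1,\qquad\eta_0\leq2\ \text{ for }\theta\leq\tfrac1{16},\qquad|\eta_0-1-2A\theta^{1/2}|\leq4A\theta^{1/4}.$$
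The difference $d=\eta-\eta_0$ satisfies
$$\dot d=-\Big(\frac i\rho+\frac{A\theta^{-3/4}}{\eta\eta_0}\Big)d-\frac{i\eta_0}\rho.$$
As long as $\Re\eta>0$, the modulus of $d$ grows at a rate at most $\eta_0/\rho$. It follows that $|d|\leq1/10$ for $\theta\leq\rho^{1/2}$.

For $\theta\geq\rho^{1/2}$ put
$$v=e^{i\theta/\rho}\eta,\qquad I(\theta)=\int_0^\theta e^{ir/\rho}r^{-1/2}\,dr,\qquad\theta_*=\min\{\theta,\rho\}.$$
The Fresnel integral has no positive zero and has a non-zero limit, so $|I|$ is comparable to $\theta_*^{1/2}$. We have
$$\dot v=A\dot I-A\theta^{-3/4}e^{i\theta/\rho}+A\theta^{-3/4}e^{2i\theta/\rho}/v,$$
and we claim that
\begin{equation}\label{eq:boot}
v-AI=O(A\theta_*^{1/4}).
\end{equation}
This holds at $\theta=\rho^{1/2}$ by the previous estimates. As long as $|v-AI|\leq A|I|/2$, the modulus of $v$ is comparable to $A\theta_*^{1/2}$, and $\dot v=O(A\theta^{-1/2})$. For $\theta\leq\rho$, direct integration then gives \eqref{eq:boot}. For $\theta\geq\rho$, one integration by parts gives
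\begin{equation}\label{eq:parts}
\int_\rho^\theta r^{-3/4}e^{ikr/\rho}v^{-l}\,dr=O\big(\rho^{1/4}(A\rho^{1/2})^{-l}\big),\qquad k=1,2,\quad l=0,1,2,
\end{equation}
and shows that these integrals converge as $\theta\to\infty$. Again we obtain \eqref{eq:boot}. For large $\rho$ this improves on the assumption $|v-AI|\leq A|I|/2$, so both hold for all $\theta\geq\rho^{1/2}$. This proves the bounds on $|\Theta_T|$, the existence of $g$, and $|g|\geq\rho^{1/2}$.

Finally, $\partial v/\partial\zeta=e^{-J}$ with $J=A\int_0^\theta r^{-3/4}\eta^{-2}\,dr$. On $[256,\rho]$ the modulus of $\eta$ is comparable to $A\theta^{1/2}$. Together with \eqref{eq:parts}, this shows that times beyond $256$ contribute $o(1)$ to $J$. On $[0,256]$ we have $|\eta|\geq9/10$ and $\Re\eta^{-2}\geq0$, and on $[0,1/16]$ we have $\Re\eta^{-2}\geq1/5$. Hence
$$J=O\big(A\min\{\theta,1\}^{1/4}\big),\qquad\Re J(\infty)\geq2A/5-1.$$
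The second estimate gives $0<|g'|\leq3\rho^{-8}$. In particular $g$ is a non-constant limit of univalent maps. Since $(\log r)/r$ decreases for $r\geq e$, we have $A\min\{\theta,1\}^{1/4}\leq5\log T$ for $T\geq100$. So the first estimate gives the lower bound on $|\Theta_T'|$.
\end{proof}

Along these solutions, for $T\geq100$, the right-hand side of \eqref{eq:ode} and its derivative in $\eta$ tend uniformly to zero as $\rho\to\infty$. Consequently $\Theta_T$ extends holomorphically to complex $T$ with $\Re T\geq100$ and $\Im T$ in any given bounded interval, once $\rho$ is large. There (i) holds up to a factor $2$, and the limit in (ii) is unchanged. We now fix $N=4C_0+12$.

\medskip\noindent\emph{The maps $F_\nu$.}
Choose $p_\nu,q_\nu$ with $p_\nu q-pq_\nu=1$ and $q_\nu\to\infty$. Define $\rho$ by $\kappa=2\pi/q_\nu$, so that $\lambda_\nu=\lambda e^{i\kappa/q}$. Let $\mathcal E=\sum z_k\partial_{z_k}$, and put
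$$V_0=-\frac{w^5}4\partial_w+\frac{i\kappa}q\mathcal E,\qquad V=V_0-\frac yq\Big(\frac A{\rho^2}w^2+\frac A\rho w^3(y-1)\Big)\mathcal E.$$
The field $V$ commutes with $L(z,w)=(\lambda z,w)$. Let $M'=L\circ\exp V$. Along the flow of $V$ the line $[z]$ is constant, $T=w^{-4}$ increases at unit speed, and $\eta=1/y$ solves \eqref{eq:ode}.

The fields $w^ky^l\mathcal E$ with $k,l\geq1$ span a Lie algebra, and
$$[V_0,w^ky^l\mathcal E]=il\kappa\,w^ky^l\mathcal E-\tfrac k4w^{k+4}y^l\mathcal E.$$
Since $l\kappa\neq0$, we can remove the terms of $V-V_0$ of order less than $N$ in $w$, one order at a time, by conjugating with time-one maps of such fields. These maps commute with $L$ and preserve $w$. Their composition $h'$ satisfies $M'\equiv h'\circ M_{\lambda_\nu}\circ(h')^{-1}$.

As $\nu\to\infty$ we have $M'\to M_\lambda$ near every compact subset of $H$. The class of $h\circ M'\circ h^{-1}\circ F^{-1}$ is thus the product of the rotation $(e^{i\kappa/q}z,w)$ and an element of $\mathcal J$ that tends to the identity. By Lemma \ref{lem:jets} there are automorphisms $F_\nu\to F$ with $F_\nu\equiv h\circ M'\circ h^{-1}$. The pairs $(F_\nu,h\circ h')$ are admissible. By the Schwarz lemma, for bounded $z$ and small $w$,
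\begin{equation}\label{eq:err}
h^{-1}\circ F_\nu\circ h=M'+(O(w^N),O(w^{N+1})),
\end{equation}
with constants independent of $\nu$.

\medskip\noindent\emph{The orbits.}
Let $(Z,T)\in Q$. Given a small $\e>0$, choose $j_0$ large and then $\nu$ large. We show that for $j\geq j_0$ we can write
$$F_\nu^j(\phi(Z,T))=h(z_j,T_j^{-1/4}),\qquad 1/y(z_j)=\Theta_{T_j}(\zeta_j),$$
where the triple $([z_j],T_j-j,\zeta_j)$ is within $\e$ of $([Z],T,1/y(Z))$.

For $j=j_0$ this holds with $\e/2$ in place of $\e$. Indeed, we may use Lemma \ref{lem:fatou}, the convergence $F_\nu\to F$, and the fact that $\Theta_T\to\id$ for bounded $T$ as $\rho\to\infty$.

Suppose that it holds at time $j$. Then $|\zeta_j-1|\leq1/40$. By Lemma \ref{lem:ode}(i), and since $[z_j]$ is close to $[Z]$, we have
\begin{equation}\label{eq:size}
C_1^{-1}j^{-1/2}\leq\|z_j\|\leq2\|Z\|.
\end{equation}
Here and below the constants do not depend on $\nu$ or $j_0$. The map $M'$ would leave the triple unchanged. The error in \eqref{eq:err} changes $z$ by $O(j^{-N/4})$, and therefore changes $[z]$, $T$ and $1/y$ by $O(j^{1-N/4})$. So
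$$1/y(z_{j+1})=\Theta_{T_{j+1}}(\zeta_j)+O(j^{1-N/4}).$$
By Koebe's theorem and the lower bound on $|\Theta_T'|$, the left side equals $\Theta_{T_{j+1}}(\zeta_{j+1})$ with
$$|\zeta_{j+1}-\zeta_j|=O(j^{C_0+1-N/4})=O(j^{-2}).$$
Thus the triple changes by $O(j^{-2})$. For large $j_0$ the sum of these changes is less than $\e/2$, which completes the induction and shows that the triple converges.

Fixing one small $\e$ and discarding finitely many $\nu$, we obtain (a) from \eqref{eq:size}.

\medskip\noindent\emph{Proof of (b).}
Passing from $h$ to $h\circ h'$ leaves $T_j$ unchanged and changes $z_j$ by $o(1)$ as $j\to\infty$. By Lemma \ref{lem:fatou}, $\phi(Z,T)=\phi_\nu(Z',T')$ with $Z'=\lim\lambda_\nu^{-j}z_j$ and $T'=\lim(T_j-j)$. Writing $\zeta_\infty=\lim\zeta_j$, we find
$$y(Z')=\lim_{j\to\infty}\frac{e^{-i\kappa j}}{\Theta_{T_j}(\zeta_j)}=\frac{e^{i\kappa T'}}{g(\zeta_\infty)}.$$
Since $\e$ was arbitrary, $([Z'],T',\zeta_\infty)\to([Z],T,1/y(Z))$ uniformly on $Q$ as $\nu\to\infty$. The function $\gamma=\log(g/g(1))$ is univalent on $\Delta$. Put
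$$\mu_\nu=\frac1{g(1)},\qquad\beta_\nu=-\frac{\gamma'(1)}{i\kappa},\qquad U_\nu=-\frac{\gamma(\zeta_\infty)}{\gamma'(1)}.$$
Then the formula in (b) holds, and Lemma \ref{lem:ode}(ii) gives $|\mu_\nu|\leq\rho^{-1/2}$ and $0<|\beta_\nu|\leq3\rho^{-3}$. By Koebe's distortion theorem $U_\nu=1-\zeta_\infty+O(|\zeta_\infty-1|^2)$, with an absolute constant. This gives the estimate on $U_\nu$.

\medskip\noindent\emph{Proof of (c).}
On bounded intervals of the time $r=4A\rho^{-1}T^{1/4}$, equation \eqref{eq:ode} converges as $\rho\to\infty$ to
$$\frac{d\eta}{dr}=\frac1\eta-1.$$
Choose a small $\eta_*\neq0$ such that $\int_0^{\eta_*}\frac{\eta\,d\eta}{1-\eta}$ is real and negative. The solution of the limit equation starting at $\eta_*$ tends to $0$ in finite positive time. Let $y_*=1/\eta_*$.

Suppose that $y(Z)=y_*$. Fix a time $r_1$ before this solution reaches $0$, at which $1/|\eta|$ is so large that the points of the line $[Z]$ with $y=1/\eta$ have norm greater than $2$. On a small disk about $\eta_*$, and for times up to $r_1$, the maps $\Theta_T$ are univalent, and both $|\Theta_T|$ and $|\Theta_T'|$ are bounded above and below uniformly in large $\rho$. The induction above therefore applies up to that time, with this disk in place of $\Delta$. It shows that the orbit has norm greater than $1$ at the integer time nearest to $(r_1\rho/4A)^4$. This time tends to infinity with $\nu$, and the proof of Proposition \ref{prop} is complete.\qed

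\section{Appendix: Necessity of the Runge condition, and examples}

The converse to Theorem \ref{thm:one} is a standard consequence of the maximum principle.

\begin{proposition}
Let $\Omega$ be a Fatou component of $F\in\Aut(\C^n)$ on which the iterates are locally uniformly bounded. Then $\Omega$ is Runge.
\end{proposition}

\begin{proof}
Every compact subset of $\Omega$ lies in a connected compact set $K\subset\Omega$. The iterates are bounded on the closed $\e$-neighborhood of $K$ for some $\e>0$, and hence on its polynomial hull. That hull contains the $\e$-neighborhood of the hull of $K$. So the hull of $K$ lies in the Fatou set. Being connected, it lies in $\Omega$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The ball is biholomorphic to
$$D=\{(s,u')\in\C\times\C^{n-1}:\ |u_1'|^2+\dots+|u_{n-1}'|^2-\Im s<0\}.$$
The defining function is plurisubharmonic on the Stein manifold $\C^n/\sigma$, so $D/\sigma$ is Runge and Theorem \ref{thm:two} applies. The theorem also applies to $\{\Im s>0\}\times D'$ and to $\C\times D'$, for every Runge domain $D'\subset\C^{n-1}$. The first family includes the polydisk.

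For the second, let $D'$ be one of the Short $\C^{n-1}$'s of \cite{F}. It is the union of the preimages of the Euclidean unit ball under the compositions of a sequence of automorphisms $H_k$, each fixing the origin and mapping that ball into itself. In particular $D'$ is Runge. By the Schwarz lemma the maps $(s/2,H_k(u'))$ send the Euclidean unit ball of $\C^n$ into itself, and the corresponding union of preimages is $\C\times D'$. So $\C\times D'$ is an increasing union of balls. Its Kobayashi metric vanishes, and it inherits a non-constant bounded plurisubharmonic function from $D'$. It is therefore a Short $\C^n$.
\end{proof}

\end{document}
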